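\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Classification of solutions]{The classification of all positive solutions to $-\Delta u=u^{-\gamma}$ in an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the positive solutions to $-\Delta u=a(x)u^{-\gamma}$ in an arbitrary domain of $\R^N$, with or without zero Dirichlet datum, and we find the critical exponent of every domain. In arbitrary cones and in Lipschitz epigraphs we give an explicit necessary and sufficient condition for existence, critical exponent included.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singular equation
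\begin{equation}\tag{$\mathcal E_\gamma$}\label{E}
-\Delta u=\frac{a(x)}{u^\gamma},\qquad u>0\qquad\text{in }\Omega,
\end{equation}
and the corresponding Dirichlet problem
\begin{equation}\tag{$\mathcal P_\gamma$}\label{P}
\begin{cases}
\displaystyle-\Delta u=\frac{a(x)}{u^\gamma}&\text{in }\Omega\\
u>0&\text{in }\Omega\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $N\geq2$, $\gamma>0$, $\Omega\subseteq\R^N$ is any connected open set, and $a$ is measurable with $0<a_1\leq a\leq a_2$. We denote the scaling exponent of the equation by
\[
\beta:=\frac{2}{\gamma+1},\qquad\text{so that}\quad \beta-2=-\beta\gamma .
\]

\noindent In bounded domains the problem is classical, see \cite{CRT,LM}. Unbounded domains appear when a solution is blown up at a boundary point. For $\Omega=\R^N_+$ and $a\equiv1$, Montoro, Muglia and Sciunzi \cite{MMS1,MMS2} proved that \eqref{P} has no solution if $\gamma\leq1$, and that for $\gamma>1$ its solutions form a one-parameter family of functions of $x_N$. The most general classification known to us is due to Guo, Li and Zhang \cite{GLZ2}, who build on their boundary estimates in \cite{GLZ1}. They treat classical solutions in cones that are Lipschitz epigraphs, with $a$ locally Dini continuous. Solutions exist there exactly when $\beta$ is smaller than the degree of the positive harmonic function of the cone, and they again form a one-parameter family. For supersolutions in cone-like domains this threshold had been found in \cite{KLMS}. In general domains, solutions that vanish also at infinity are studied in \cite{EM}, and pointwise estimates by Green potentials are proved in \cite{GV}.

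\medskip

\noindent We now fix the notion of solution. A \emph{solution} (\emph{supersolution}) to \eqref{E} is a function $u>0$ such that $u,u^{-\gamma}\in L^1_{loc}(\Omega)$ and $-\Delta u=au^{-\gamma}$ ($-\Delta u\geq au^{-\gamma}$) in the sense of distributions. We always take its superharmonic representative. A solution to \eqref{P} is a solution to \eqref{E} that satisfies the weak boundary condition of \cite{MMS2}:
\begin{equation}\label{BC}
(u-\eps)^+\varphi\in H^1_0(\Omega)\qquad\forall\,\eps>0,\quad\forall\,\varphi\in C^1_c(\R^N).
\end{equation}
Nothing is required at infinity. We write $d(x)$ for the distance from $x$ to $\partial\Omega$, $G$ for the Green function of $\Omega$ when it exists, and $Gf=\int_\Omega G(\cdot,y)f(y)\,dy$. The point $x_0\in\Omega$ is arbitrary.

Our purpose is to remove every assumption on the domain, as well as the boundary condition and the continuity of $a$. The classification reads as follows.

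\begin{thm}\label{main}
Let $\Omega\subseteq\R^N$ be any domain and let $\gamma>0$.
\begin{itemize}
\item[(i)] Equation \eqref{E} has a solution if and only if $\Omega$ has a Green function and, for some positive superharmonic function $s$,
\begin{equation}\label{crit}
\int_\Omega\frac{G(x_0,y)}{s(y)^\gamma}\,dy<\infty .
\end{equation}
\item[(ii)] In this case, for every harmonic function $h\geq0$ in $\Omega$ there is exactly one solution $u_h$ whose greatest harmonic minorant is $h$, and there are no other solutions. Moreover
\begin{equation}\label{sandwich}
\max\{u_0,h\}\leq u_h\leq u_0+h,
\end{equation}
and $0\leq u_{h'}-u_h\leq h'-h$ whenever $h\leq h'$.
\item[(iii)] Problem \eqref{P} has a solution if and only if \eqref{E} has a supersolution that is bounded on bounded sets. Its solutions are then exactly the functions $u_h$ such that $h$ satisfies \eqref{BC}.
\end{itemize}
\end{thm}

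Except for at most one value of $\gamma$, existence is decided by the number
\[
\alpha(\Omega):=\sup\{p\geq0:\ |x|^p\text{ has a harmonic majorant in }\Omega\}\in[0,\infty].
\]
In the plane this is the Hardy number of $\Omega$ \cite{Ha}. Its relation with the moments of the Brownian exit time is described in \cite{Bu}.

\begin{thm}\label{exponent}
Let $\Omega\subseteq\R^N$ be any domain. If $|x|^\beta$ has a harmonic majorant in $\Omega$, then \eqref{E} has a solution. If \eqref{E} has a solution, then $|x|^p$ has a harmonic majorant in $\Omega$ for every $p\in(0,\beta)$. In particular,
\[
\text{\eqref{E} is solvable if }\ \frac2{\gamma+1}<\alpha(\Omega),\quad\text{and is not solvable if }\ \frac2{\gamma+1}>\alpha(\Omega).
\]
The same statements hold for \eqref{P} if only majorants that are bounded on bounded sets are admitted, also in the definition of $\alpha(\Omega)$.
\end{thm}

The next two results give explicit answers for every $\gamma>0$. Each of them extends the classification in \cite{GLZ2}. The first drops all regularity of the cone, and the second drops the scale invariance.

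\begin{thm}\label{cones}
Let $\Sigma\subseteq\mathbb S^{N-1}$ be any connected open set, with first Dirichlet eigenvalue $\alpha(\alpha+N-2)$, $\alpha\geq0$, and first eigenfunction $\phi_1>0$. Let $\Omega=\{r\theta:r>0,\ \theta\in\Sigma\}$ and $H(r\theta)=r^\alpha\phi_1(\theta)$. If $\beta\geq\alpha$, then \eqref{E} has no solution. If $\beta<\alpha$, then the solutions to \eqref{P} are exactly the functions $u_{cH}$, $c\geq0$, and $u_0\leq C|x|^\beta$.
\end{thm}

\begin{thm}\label{epi}
Let $\Omega$ be the epigraph of a Lipschitz function or, more generally, the image of $\R^N_+$ under a bi-Lipschitz homeomorphism of $\R^N$. Let $H$ be the positive harmonic function in $\Omega$ that vanishes on $\partial\Omega$, which is unique up to a factor. Then each of \eqref{E} and \eqref{P} has a solution if and only if
\begin{equation}\label{test}
\int_\Omega\frac{G(x_0,y)}{\big(H(y)+d(y)^{\beta}\big)^\gamma}\,dy<\infty .
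\end{equation}
In this case the solutions to \eqref{P} are exactly the functions $u_{cH}$, $c\geq0$, and they are continuous up to the boundary.
\end{thm}

\begin{rem}
In $\R^N_+$ we have $\alpha=1$. So for $\gamma\leq1$ there is no positive solution, whatever its boundary behaviour. For $\gamma>1$ the solutions to \eqref{E} are the functions $u_h$ with
\[
h(x)=c\,x_N+\int_{\partial\R^N_+}\frac{x_N}{|x-\xi|^N}\,d\nu(\xi),
\]
where $c\geq0$ and $\nu\geq0$ is any measure with $\int(1+|\xi|)^{-N}d\nu<\infty$. Problem \eqref{P} corresponds to $\nu=0$. If $a=a(x_N)$, uniqueness makes $u_{cx_N}$ invariant under horizontal translations. This recovers the symmetry and nonexistence results of \cite{MMS2}.
\end{rem}

\begin{rem}
In a general domain, at the single exponent given by $\beta=\alpha(\Omega)$, our only necessary and sufficient condition is \eqref{crit}, which is not explicit. Theorem~\ref{exponent} suggests replacing it by the existence of a harmonic majorant of $|x|^\beta$. This is false, even for Lipschitz epigraphs: see Proposition~\ref{example}. That proposition also shows that, in contrast with cones, solutions may exist at the critical exponent.
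\end{rem}

\noindent The argument is organized in three steps and a conclusion.

\medskip

\noindent\textbf{\textit{Step 1}}: we prove a comparison principle in which potentials take the place of boundary values, and we show that \eqref{BC} passes to smaller solutions.

\medskip

\noindent\textbf{\textit{Step 2}}: we parametrize the solutions by their Riesz decomposition. The key point is that the least solution has no harmonic part. The bounds in Theorem~\ref{main}(ii) are modelled on those obtained for cones in \cite{GLZ2}.

\medskip

\noindent\textbf{\textit{Step 3}}: we turn harmonic majorants into supersolutions and, after adding one variable, solutions into harmonic majorants. This gives the critical exponent.

\medskip

\noindent\textbf{\textit{Conclusion}}: the critical case is settled by scaling in cones, and by Hardy's inequality and a stopping time argument in epigraphs.

\section{Regularity of the solutions}

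We use the following facts of potential theory, see \cite{AG}. A domain that carries a nonconstant positive superharmonic function has a Green function. Every positive superharmonic function is then the sum of its greatest harmonic minorant and of the Green potential of its Riesz measure. A subharmonic function that lies below a potential is nonpositive. We also use Kato's inequality \cite{BP}: if $z,f\in L^1_{loc}$ and $\Delta z\geq f$, then $\Delta z^+\geq f\chi_{\{z>0\}}$.

Supersolutions are locally bounded away from zero, being positive and superharmonic. Hence solutions belong to $W^{2,p}_{loc}(\Omega)$ for all $p<\infty$. Note also that if $v>0$ and $-\Delta v\geq cv^{-\gamma}$ for some $c>0$, then a large multiple of $v$ is a supersolution.

\begin{lem}\label{comparison}
Let $v$ be a supersolution in a domain $D\subseteq\Omega$. Let $u>0$ be continuous with $-\Delta u\leq au^{-\gamma}$ in $D$. If $u-v$ lies below a potential of $D$, then $u\leq v$.
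\end{lem}

\begin{proof}
We have $\Delta(u-v)\geq a(v^{-\gamma}-u^{-\gamma})$, and the right hand side is positive where $u>v$. So $(u-v)^+$ is subharmonic. Since it lies below a potential, it vanishes.
\end{proof}

Let $B_r(x)\subset\Omega$ and $c^{1+\gamma}=a_1/(2N)$. In $B_r(x)$ the function $y\mapsto cr^{\beta-2}(r^2-|y-x|^2)$ is a subsolution and a potential. Lemma~\ref{comparison} therefore gives the known bound (cf.\ \cite{MMS1,GLZ1})
\begin{equation}\label{lower}
v\geq c\,d^\beta\qquad\text{for every supersolution }v .
\end{equation}

Let $\mathcal A$ be the set of all solutions to \eqref{E} and all nonnegative harmonic functions in $\Omega$. If $z\in\mathcal A$ and $Z=(z-\eps)^+$, Kato's inequality gives $-\Delta Z\leq K:=a_2\eps^{-\gamma}$ in $\Omega$. Testing with $Z\psi^2$, we obtain
\begin{equation}\label{cacc}
\int_\Omega|\nabla(Z\psi)|^2\leq\int_\Omega Z^2|\nabla\psi|^2+K\int_\Omega Z\psi^2\qquad\forall\,\psi\in C^1_c(\Omega).
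\end{equation}

\begin{lem}\label{boundary}
Let $z\in\mathcal A$.
\begin{itemize}
\item[(a)] If $z$ satisfies \eqref{BC}, then $z$ is bounded on bounded sets. It tends to zero at all points of $\partial\Omega$ outside a polar set, and at every point of $\partial\Omega$ where $\R^N\setminus\Omega$ has positive upper density.
\item[(b)] If $z\leq z_1+z_2$, where $z_1,z_2\in\mathcal A$ satisfy \eqref{BC}, then $z$ satisfies \eqref{BC}.
\end{itemize}
\end{lem}

\begin{proof}
(a) Extend $Z=(z-\eps)^+$ by zero, so that $Z\in H^1_{loc}(\R^N)$. Given $0\leq\varphi\in C^1_c(\R^N)$, we test $-\Delta Z\leq K$ with $\varphi\min\{Z/\delta,1\}\in H^1_0(\Omega)$. Dropping a nonnegative term and letting $\delta\to0$, we get $\int\nabla Z\cdot\nabla\varphi\leq K\int\varphi$. So $Z+K|x|^2/(2N)$ is subharmonic in $\R^N$. It follows that the limit $\tilde Z(x)$ of the averages of $Z$ over $B_r(x)$, as $r\to0$, exists everywhere and is upper semicontinuous. In particular $Z$ is bounded on bounded sets, and $\limsup_{x\to\xi}Z(x)\leq\tilde Z(\xi)$.

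By \eqref{BC}, $\tilde Z=0$ quasi everywhere outside $\Omega$. If $\R^N\setminus\Omega$ has upper density $\theta>0$ at $\xi$, then $\tilde Z(\xi)\leq(1-\theta)\tilde Z(\xi)$, so $\tilde Z(\xi)=0$. We conclude by taking $\eps=1/j$, $j\in\mathbb N$.

(b) By (a), $Z=(z-3\eps)^+$ is bounded on bounded sets. The function
\[
\eta=\min\big\{1,\ \eps^{-1}(z_1-\eps)^++\eps^{-1}(z_2-\eps)^+\big\}
\]
equals $1$ where $Z>0$. For $\varphi\in C^1_c(\R^N)$ we have $\eta\varphi\in H^1_0(\Omega)$. Choose $\psi_j\in C^1_c(\Omega)$, supported in a fixed ball, with $\psi_j\to\eta\varphi$ in $H^1$. By \eqref{cacc} the sequence $Z\psi_j$ is bounded in $H^1_0(\Omega)$, and it converges in $L^2$ to $Z\eta\varphi=Z\varphi$. Hence $Z\varphi\in H^1_0(\Omega)$.
\end{proof}

\section{Classification of the solutions}

Fix an increasing exhaustion of $\Omega$ by smooth domains $\Omega_n\Subset\Omega$, with Green functions $G_n$.

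\begin{prop}\label{construction}
Assume that \eqref{E} has a supersolution, and let $h\geq0$ be harmonic in $\Omega$. Then there is a solution $u$ such that $h\leq u\leq h+v$ for every supersolution $v$.
\end{prop}

\begin{proof}
Put $h_n=h+1/n$. The map $u\mapsto h_n+G_n(a\max\{u,h_n\}^{-\gamma})$ is continuous on $C(\overline{\Omega_n})$ and has relatively compact range. By Schauder's theorem it has a fixed point $u_n$. Since $u_n\geq h_n$, this is a solution in $\Omega_n$, and $u_n=h_n$ on $\partial\Omega_n$.

If $v$ is a supersolution, so is $h_n+v$. Moreover $u_n-h_n$ is a potential of $\Omega_n$. Lemma~\ref{comparison} gives
\begin{equation}\label{approx}
h_n\leq u_n\leq h_n+v\qquad\text{in }\Omega_n .
\end{equation}
Thus $u_n$ is bounded in $L^1_{loc}$. By \eqref{lower}, applied in $\Omega_n$, it is locally uniformly bounded away from zero. Hence it is bounded in $W^{2,p}_{loc}$ for all $p<\infty$, and a subsequence converges locally uniformly to the required solution.
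\end{proof}

Taking $h=0$, we obtain a solution $u_0$ that lies below every supersolution. In particular, solvability of \eqref{E} does not depend on the coefficient $a$.

\begin{prop}\label{potential}
The least solution is a potential, that is, $u_0=G(au_0^{-\gamma})$.
\end{prop}

\begin{proof}
Write $u_0=h_0+w$, with $h_0\geq0$ harmonic and $w=G(au_0^{-\gamma})$. For $t\in(0,1)$ set $v=th_0+t^{-\gamma}w$. Then $v\geq tu_0$, and so
\[
-\Delta v=a(tu_0)^{-\gamma}\geq av^{-\gamma}.
\]
By minimality $u_0\leq v$, that is, $(1-t)h_0\leq(t^{-\gamma}-1)w$. Since $w$ is a potential, $h_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) If $u$ is a solution, its Riesz decomposition gives $a_1G(u^{-\gamma})\leq u$, so \eqref{crit} holds with $s=u$. Conversely, if \eqref{crit} holds, then $v=s+G(as^{-\gamma})$ satisfies $-\Delta v\geq as^{-\gamma}\geq av^{-\gamma}$, and Proposition~\ref{construction} applies.

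(ii) Given $h$, Proposition~\ref{construction} provides a solution $u_h$ with $h\leq u_h\leq h+u_0$. Since $u_0$ is a potential, $h$ is the greatest harmonic minorant of $u_h$. Minimality of $u_0$ completes \eqref{sandwich}.

Let $u,u'$ be any two solutions, with greatest harmonic minorants $h\leq h'$. Then $u-u'\leq u-h$, which is a potential, so $u\leq u'$ by Lemma~\ref{comparison}. Likewise $u+h'-h$ is a supersolution and $u'-(u+h'-h)\leq u'-h'$, so $u'\leq u+h'-h$. The case $h=h'$ gives uniqueness. Every solution has a greatest harmonic minorant, so the list is complete.

(iii) If $u_h$ solves \eqref{P}, it is bounded on bounded sets by Lemma~\ref{boundary}(a), and $h\leq u_h$ satisfies \eqref{BC} by Lemma~\ref{boundary}(b).

Conversely, suppose that some supersolution $v$ is bounded on bounded sets. Let $u_n$ be the approximations of $u_0$ constructed above. For $n>1/\eps$ the function $Z_n=(u_n-\eps)^+$ has compact support in $\Omega_n$. Hence \eqref{cacc} holds for $Z_n$ and every $\psi\in C^1_c(\R^N)$. By \eqref{approx}, $Z_n\psi$ is bounded in $H^1_0(\Omega)$, so its limit $(u_0-\eps)^+\psi$ belongs to this space. Thus $u_0$ satisfies \eqref{BC}. If $h$ satisfies \eqref{BC} too, then so does $u_h$, by \eqref{sandwich} and Lemma~\ref{boundary}(b).
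\end{proof}

\section{The critical exponent}

For $X\in\R^M$ we set $\rho=(1+|X|^2)^{1/2}$, so that
\begin{equation}\label{rho}
\Delta\rho^p=p\,\rho^{p-4}\big(M+(M+p-2)|X|^2\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{exponent}]
Let $s$ be a harmonic majorant of $|x|^\beta$, and take $M=N$. Since $\beta<2$, we have $s+1\geq\rho^\beta$. Hence $v=2(s+1)-\rho^\beta\geq\rho^\beta$, and by \eqref{rho}
\[
-\Delta v=\Delta\rho^\beta\geq\beta^2\rho^{\beta-2}=\beta^2\rho^{-\beta\gamma}\geq\beta^2v^{-\gamma}.
\]
A multiple of $v$ is a supersolution, and it is bounded on bounded sets if $s$ is. By Proposition~\ref{construction} and Theorem~\ref{main}(iii), this proves the first assertion for both problems.

Conversely, let $u$ be a solution and let $p\in(0,\beta)$. Define $\eps\in(0,1)$ by $p=\beta(1-\eps)-\eps/2$. We regard $u$ as a function of $X=(x,t)\in\Omega\times\R$, so that now $M=N+1\geq3$. By \eqref{rho}, $k=\rho^{-1/2}$ satisfies $-\Delta k\geq k/(4\rho^2)$. For $z=u^{1-\eps}k^\eps$ we compute
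\[
\frac{-\Delta z}{z}=(1-\eps)\frac{-\Delta u}{u}+\eps\frac{-\Delta k}{k}+\eps(1-\eps)\Big|\nabla\log\frac uk\Big|^2\geq c\,\big(u^{-1-\gamma}+\rho^{-2}\big).
\]
Consequently
\[
-\Delta z\geq c\,\rho^{-\eps/2}\big(u^{-\gamma-\eps}+u^{1-\eps}\rho^{-2}\big)\geq c\,\rho^{p-2},
\]
where we use the first summand if $u\leq\rho^\beta$ and the second one otherwise. Since $\Delta\rho^p\leq C\rho^{p-2}$, the function $S=\rho^p+C'z$ is superharmonic in $\Omega\times\R$ for $C'$ large.

Set $s(x)=\min_{t\in\R}S(x,t)$. This function is continuous, because $S\geq|t|^p$. As a function on $\Omega\times\R$ it is the infimum of the translates of $S$ in $t$, so it is superharmonic. It does not depend on $t$, so it is superharmonic in $\Omega$. Finally
\[
|x|^p\leq s(x)\leq(1+|x|^2)^{p/2}+C'u(x)^{1-\eps}.
\]
The subharmonic function $|x|^p$ therefore has a harmonic majorant below $s$. If $u$ solves \eqref{P}, this majorant is bounded on bounded sets by Lemma~\ref{boundary}(a).
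\end{proof}

For cones we need a theorem of Ancona \cite[Theorem 1.1]{An}. In the notation of Theorem~\ref{cones}, with $\alpha>0$, it says the following. A positive harmonic function in $\Omega$ that is bounded near each point of $\partial\Omega$, and tends to zero on $\partial\Omega$ outside a polar set, is a multiple of $H$.

\begin{proof}[Proof of Theorem~\ref{cones}]
Put $\sigma=\beta(\beta+N-2)$ and $\lambda_1=\alpha(\alpha+N-2)$. If \eqref{E} is solvable, it is solvable with $a\equiv1$. For this coefficient $t^{-\beta}u_0(tx)$ is a solution for every $t>0$. Minimality then forces $u_0=r^\beta\psi(\theta)$, where
\[
-\Delta_{\mathbb S}\psi=\sigma\psi+\psi^{-\gamma}\qquad\text{in }\Sigma .
\]
Testing with $\zeta^2/\psi$, where $\zeta\in C^\infty_c(\Sigma)$, gives
\[
\int_\Sigma|\nabla\zeta|^2\geq\int_\Sigma(\sigma+\psi^{-1-\gamma})\zeta^2 .
\]
By Fatou's lemma this extends to $\zeta=\phi_1$. Hence $\lambda_1>\sigma$, that is, $\beta<\alpha$.

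Conversely, let $\sigma<\lambda_1$, and let $\zeta\in H^1_0(\Sigma)$ solve $-\Delta_{\mathbb S}\zeta-\sigma\zeta=\sigma+1$. Testing with $\zeta^-$ shows that $\zeta\geq0$. Moser's iteration, which needs no regularity of $\Sigma$, shows that $\zeta$ is bounded. The function $v=r^\beta(1+\zeta)$ satisfies $-\Delta v=r^{\beta-2}\geq v^{-\gamma}$. So \eqref{P} is solvable and $u_0\leq C|x|^\beta$.

The function $H$ satisfies \eqref{BC}, because $\phi_1\in H^1_0(\Sigma)$ and $\alpha>0$. By Lemma~\ref{boundary}(a) and Ancona's theorem, every harmonic $h\geq0$ that satisfies \eqref{BC} is a multiple of $H$. We conclude by Theorem~\ref{main}(iii).
\end{proof}

\section{Lipschitz epigraphs}

Let $\Omega=\Phi(\R^N_+)$, with $\Phi$ a bi-Lipschitz homeomorphism of $\R^N$. For the epigraph of $\phi$ one takes $\Phi(y)=(y',y_N+\phi(y'))$. We write $f\asymp g$ if $f/g$ lies between two positive constants. For $k\in\mathbb Z$ set
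\begin{gather*}
D_k=\Phi\big((-2^k,2^k)^{N-1}\times(0,2^k)\big),\qquad p_k=\Phi(2^ke_N),\\
A_k=D_{k+1}\setminus D_k,\qquad A_k^*=D_{k+2}\setminus D_{k-1}.
\end{gather*}
For a dyadic cube $I\subset\R^{N-1}$ of side $\ell_I$ set
\[
W_I=\Phi\big(I\times[\ell_I/2,\ell_I)\big),\qquad T_I=\Phi\big(I\times(0,\ell_I)\big)=\bigcup_{J\subseteq I}W_J .
\]
On $W_I$ we have $d\asymp\ell_I$, and Harnack's inequality holds with a uniform constant. Since $d(\Phi(y))\asymp y_N$, Hardy's inequality in $\R^N_+$ gives
\begin{equation}\label{hardy}
\int_\Omega\frac{v^2}{d^2}\leq C\int_\Omega|\nabla v|^2\qquad\forall\,v\in H^1_0(\Omega).
\end{equation}

The domain $\Omega$ is non-tangentially accessible. We use three standard facts about such domains, see \cite{CFMS,JK} and \cite[Section 3]{KT}.
\begin{itemize}
\item[(H1)] The positive harmonic functions in $\Omega$ that vanish continuously on $\partial\Omega$ are the positive multiples of one function $H$.
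\item[(H2)] (Boundary Harnack principle.) The inequality
\[
\frac{G(x,y)}{H(x)}\leq C\,\frac{G(x',y)}{H(x')}
\]
holds if $x,x'\in A_k$ and $y\notin A_k^*$, and also if $x,x'\in D_k$ and $y\notin D_{k+1}$.
\item[(H3)] If $\nu$ is the Riesz measure of the extension of $H$ by zero, then $\nu(\Phi(I\times\{0\}))\asymp\ell_I^{N-2}H$ on $W_I$.
\end{itemize}
The constants do not depend on $k$ or $I$. By (H3),
\[
\int_{W_J}Hd^{\beta-2}\asymp\ell_J^\beta\,\nu(\Phi(J\times\{0\})).
\]
Summing over $J\subseteq I$, one generation at a time, we obtain
\begin{equation}\label{packing}
\int_{T_I}Hd^{\beta-2}\leq C\int_{W_I}Hd^{\beta-2}.
\end{equation}

The finiteness of \eqref{test} depends neither on $x_0$ nor on the normalization of $H$. We take $x_0=p_0$ and $H(x_0)=1$, and we put $g=G(x_0,\cdot)$. By (H2) there are numbers $c_k>0$ such that
\begin{equation}\label{gH}
g\asymp c_kH\qquad\text{in }A_k^*,\quad k\geq3 .
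\end{equation}
By the maximum principle, $g\leq CH$ outside a small ball around $x_0$. Hence \eqref{packing} gives
\begin{equation}\label{local}
\int_{D_k}g\,d^{\beta-2}<\infty\qquad\text{for every }k .
\end{equation}

The next lemma says that a set which is minimally thin at infinity passes the usual integral test. Its proof through Hardy's inequality is a classical idea, cf.\ \cite{Ai}.

\begin{lem}\label{thin}
Assume that \eqref{E} is solvable. Let $\delta>0$ and $E=\{u_0\geq\delta H\}$. Then, for $k_0$ large,
\[
\int_{E\setminus D_{k_0}}\frac{gH}{d^2}<\infty .
\]
\end{lem}

\begin{proof}
Put $f=au_0^{-\gamma}$, so that $u_0=Gf$. Since $u_0$ is a potential, $m_k:=\inf_{D_k}u_0/H$ decreases to zero. The minimum principle in $D_k$ gives $\inf_{A_k}u_0/H=m_{k+1}$. Let $w_k=G(f\chi_{A_k^*})$. Integrating (H2) against $f$ over $\Omega\setminus A_k^*$, we find
\[
\sup_{A_k}\frac{u_0-w_k}{H}\leq C\inf_{A_k}\frac{u_0-w_k}{H}\leq Cm_{k+1}.
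\]
So there is $k_0\geq3$ such that $w_k\geq\tilde H:=\delta H/2$ on $E\cap A_k$ for all $k\geq k_0$.

Fix such a $k$. Let $w_{k,n}=G_n(f\chi_{A_k^*})$ and $v_n=\min\{w_{k,n},\tilde H\}$. Both functions belong to $H^1_0(\Omega_n)$, and so does their difference $(w_{k,n}-\tilde H)^+$. Since $\tilde H$ is harmonic,
\[
\int_{\Omega_n}\nabla v_n\cdot\nabla(w_{k,n}-\tilde H)^+=\int_{\Omega_n}\nabla\tilde H\cdot\nabla(w_{k,n}-\tilde H)^+=0 .
\]
Therefore
\[
\int_{\Omega_n}|\nabla v_n|^2=\int_{\Omega_n}\nabla v_n\cdot\nabla w_{k,n}=\int_{\Omega_n\cap A_k^*}v_nf\leq\int_{A_k^*}\tilde Hf .
\]
As $n\to\infty$, $v_n$ increases to $\min\{w_k,\tilde H\}$, which equals $\tilde H$ on $E\cap A_k$. By \eqref{hardy},
\[
\int_{E\cap A_k}\frac{H^2}{d^2}\leq\frac C\delta\int_{A_k^*}Hf .
\]
We multiply by $c_k$, use \eqref{gH}, and sum over $k\geq k_0$. The right hand sides add up to at most $C\delta^{-1}\int_\Omega gf=C\delta^{-1}u_0(x_0)$.
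\end{proof}

\begin{proof}[Proof of Theorem~\ref{epi}]
Put $q=H+d^\beta$.

\medskip

\noindent\emph{Condition \eqref{test} is sufficient for \eqref{E}.} Let $v=H+G(q^{-\gamma})$. On the ball $B=B_{d(x)/2}(x)$ we have $q\asymp q(x)$, and $G$ dominates the Green function of $B$. Hence
\[
v(x)\geq H(x)+c\,d(x)^2q(x)^{-\gamma}.
\]
Where $H\leq d^\beta$, the last term is at least $c'd^\beta$. Thus $v\geq cq$ in $\Omega$, and $-\Delta v=q^{-\gamma}\geq c^\gamma v^{-\gamma}$. A multiple of $v$ is a supersolution.

\medskip

\noindent\emph{Condition \eqref{test} is necessary for \eqref{E}.} Let $F=\{H<d^\beta\}$, and call a cube $I$ \emph{bad} if $W_I$ meets $F$. If $I$ is bad, Harnack's inequality and \eqref{lower} give $H\leq Cd^\beta\leq C'u_0$ on $W_I$. We apply Lemma~\ref{thin} with $\delta=1/C'$. Then $W_I\subset E$ for every bad $I$.

Up to a null set, $A_k$ is the union of finitely many boxes $W_I$ with $\ell_I=2^{k+1}$ and finitely many boxes $T_I$ with $\ell_I=2^k$. We call these cubes $I$ the \emph{top cubes} of $A_k$. By (H2) and Harnack's inequality, for $k\geq3$,
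\[
g(p_k)=\frac{G(x_0,p_k)}{H(x_0)}\geq c\,\frac{G(p_{k-2},p_k)}{H(p_{k-2})}\geq c\,\frac{2^{k(2-N)}}{H(p_k)} .
\]
Hence $\int_{W_I}gHd^{-2}\geq c$ for every top cube $I$ of $A_k$. By Lemma~\ref{thin}, only finitely many of these cubes are bad. Increasing $k_0$, we may assume that no top cube of $A_k$ is bad for $k\geq k_0$.

For each $k\geq k_0$, select the maximal bad cubes contained in the top cubes of $A_k$ of side $2^k$. Let $\mathcal S$ be the family of all selected cubes. The boxes $T_I$, $I\in\mathcal S$, are disjoint and cover $F\setminus D_{k_0}$ up to a null set. The parent of a cube $I\in\mathcal S$ is not bad, so $d^\beta\leq CH$ on $W_I$ by Harnack's inequality. By \eqref{gH} and \eqref{packing},
\[
\int_{F\setminus D_{k_0}}g\,d^{\beta-2}\leq C\sum_{I\in\mathcal S}\int_{W_I}g\,d^{\beta-2}\leq C\int_{E\setminus D_{k_0}}\frac{gH}{d^2}<\infty .
\]
Since $q^{-\gamma}\leq d^{\beta-2}$, this and \eqref{local} show that $gq^{-\gamma}$ is integrable over $F\cup D_{k_0}$. On $E\setminus F$ we have $q^{-\gamma}\leq d^{\beta-2}\leq Hd^{-2}$, and Lemma~\ref{thin} applies. On $\Omega\setminus E$ we have $q^{-\gamma}\leq H^{-\gamma}\leq\delta^\gamma u_0^{-\gamma}$, and $G(u_0^{-\gamma})(x_0)<\infty$. This proves \eqref{test}.

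\medskip

\noindent\emph{The Dirichlet problem.} Assume that \eqref{E} is solvable. We show that $u_0$ is bounded on each $D_k$. Let $w=G(au_0^{-\gamma}\chi_{D_{k+1}})$. By (H2), $u_0-w$ is bounded on $D_k$ by a multiple of $H$.

The potential $U=a_2G(\chi_{D_{k+1}})$ is bounded on bounded sets, because $\R^N\setminus\Omega$ contains a ball. Where $w>1$ we have $u_0>1$, so $\Delta(w-U)\geq0$ there. By Kato's inequality $(w-1-U)^+$ is subharmonic. It lies below the potential $w$, so $w\leq1+U$.

Thus $u_0$ is bounded on bounded sets, and \eqref{P} is solvable by Theorem~\ref{main}(iii). The complement of $\Omega$ has positive upper density at every boundary point. By Lemma~\ref{boundary}(a), a function in $\mathcal A$ that satisfies \eqref{BC} vanishes continuously on $\partial\Omega$, and the converse is clear. The classification now follows from (H1) and Theorem~\ref{main}(iii).
\end{proof}

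Finally, we evaluate \eqref{test} on a family of critical domains.

\begin{prop}\label{example}
Let $0<\gamma<3$. There are Lipschitz epigraphs $\Omega_b\subset\R^2$, $b>0$, with $\alpha(\Omega_b)=\beta$ for every $b$, such that:
\begin{itemize}
\item[(a)] \eqref{P} is solvable in $\Omega_b$ if and only if $2b>\max\{1,\gamma-1\}$;
\item[(b)] $|x|^\beta$ has no harmonic majorant in $\Omega_b$ if $2b\leq\gamma+1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\kappa=1/\beta\in(1/2,2)$ and $\mathbb H=\{\operatorname{Re}z>0\}$. Define
\[
\Psi(z)=\int_0^z(1+\zeta)^{\kappa-1}\big(\log(R+\zeta)\big)^{-b}\,d\zeta .
\]
For $R$ large, $|\arg\Psi'|\leq\theta<\pi/2$ on $\overline{\mathbb H}$. Integrating along segments, we see that $\Psi$ is injective on $\overline{\mathbb H}$ and that $|\Psi(z)|\asymp|z|^\kappa(\log|z|)^{-b}$ for $|z|\geq2$. The tangent to the curve $\Psi(i\R)$ makes an angle at most $\theta$ with the imaginary axis. So, after a rotation, $\Omega_b=\Psi(\mathbb H)$ is a Lipschitz epigraph.

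If $p<\beta$, then $|\Psi|^p\leq C\operatorname{Re}\big[(1+z)^{p\kappa}\big]$, so $|x|^p$ has a harmonic majorant in $\Omega_b$. On the other hand, a harmonic majorant can exist only if
\[
\int_\R\frac{|\Psi(iy)|^p}{1+y^2}\,dy<\infty .
\]
This fails for $p>\beta$, and for $p=\beta$ when $b\beta\leq1$. Hence $\alpha(\Omega_b)=\beta$ and (b) holds.

To prove (a), take $x_0=\Psi(1)$. For $z=re^{i\vartheta}$ with $r\geq2$, put $t=\cos\vartheta$ and $L=(\log r)^{-b}$. By conformal invariance and Koebe's theorem, at the point $\Psi(z)$ we have
\[
H=rt,\qquad G(x_0,\cdot)\asymp\frac tr,\qquad d^\beta\asymp r(tL)^\beta,
\]
while $|\Psi'(z)|^2\asymp r^{\gamma-1}L^2$. In view of \eqref{local}, condition \eqref{test} becomes
\[
\int_2^\infty Q(L)\,\frac{dr}r<\infty,\qquad Q(L)=L^2\int_0^1\frac{t\,dt}{\big(t+(tL)^\beta\big)^\gamma}.
\]
As $L\to0$, we have $Q(L)\asymp L^2$ if $\gamma<2$. For $\gamma\geq2$ we split the integral at $t=L^{2/(\gamma-1)}$, where the two terms of the denominator agree. This gives $Q(L)\asymp L^2\log(1/L)$ if $\gamma=2$, and $Q(L)\asymp L^{2/(\gamma-1)}$ if $\gamma>2$. Assertion (a) now follows from Theorem~\ref{epi}.
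\end{proof}

\end{document}
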